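\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\Large\bf Squared chaotic random variables:\\ a short proof by complex conjugation}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\medskip

{\small\noindent {\bf Abstract}: We give a short, self-contained proof of the product inequality of Malicet, Nourdin, Peccati and Poly (2016) for squares of chaotic random variables, together with its equality case. The only estimate used is Bessel's inequality, in the following form: the second moment of a polynomial at a real Gaussian vector dominates that of its leading form at a complex one. Applied to the whole product, it turns the problem into a complex one. Applied again after one factor has been conjugated, it separates the factors. Independence is read off from the equality case of the same estimate.}

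\section{Introduction and main results}

\subsection{Overview}\label{ss:overview}

Let $X$ be a standard Gaussian vector in $\R^n$, $n\geq1$, and let $\LL=\Delta-\langle x,\nabla\rangle$ be the {\it Ornstein--Uhlenbeck generator}. Write $H_0,H_1,\ldots$ for the monic Hermite polynomials and, given a multi-index $\alpha$, put $H_\alpha(x)=H_{\alpha_1}(x_1)\cdots H_{\alpha_n}(x_n)$. The $k$th {\it Wiener chaos} is the space
\[
{\rm Ker}(\LL+k\,I)={\rm span}\{H_\alpha : |\alpha|=k\}.
\]
This note is devoted to a new proof of the main result of Malicet, Nourdin, Peccati and Poly \cite[Theorem 1.1]{MNPP}.

\begin{thm}[See \cite{MNPP}]\label{t:main}
Let $d,k_1,\ldots,k_d\geq1$ be integers, and let $F_j\in{\rm Ker}(\LL+k_j\,I)$, $j=1,\ldots,d$, be real polynomials. Then
\begin{equation}\label{e:main}
E\big[F_1(X)^2\cdots F_d(X)^2\big]\geq \prod_{j=1}^d E\big[F_j(X)^2\big].
\end{equation}
If no $F_j$ is the zero polynomial, equality holds if and only if the random variables $F_1(X),\ldots,F_d(X)$ are jointly independent.
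\end{thm}

The exclusion of the zero polynomial is tacit in \cite{MNPP}. It is necessary, as one sees by taking $F_1=0$ and $F_2=F_3=x_1$.

\medskip

The proof in \cite{MNPP}, which is the only earlier proof of the full statement known to us, has four steps. A spectral estimate for $F_1\cdots F_d$ and an integration by parts give an inequality involving the functions $\LL(F_j^2)$. A tensorisation in dimension $n(d+1)$ and Mehler's formula propagate it along the Ornstein--Uhlenbeck semigroup. The resulting monotonicity gives \eqref{e:main}. Finally, the equality case is settled by an induction on $k_1+\cdots+k_d$, which calls on two independence theorems for multiple integrals, due to Rosi\'nski and Samorodnitsky \cite{RS} and to \"Ust\"unel and Zakai \cite{UZ}.

The proof below uses none of these steps. Inequality \eqref{e:main} is obtained without differentiating anything, from the fact that a sum of squares decreases when terms are removed (Lemma \ref{l:bessel}). The equality case costs one application of the chain rule, and no independence criterion is quoted. The monotonicity along the semigroup, an intermediate result of \cite{MNPP}, is neither used nor recovered.

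\subsection{Frenkel's and Bombieri's inequalities}\label{ss:earlier}

The argument passes through an intermediate quantity. If $Z$ is a standard complex Gaussian vector in $\C^n$ and $p$ is a polynomial, set
\[
M(p)=E\big[|p(Z)|^2\big].
\]
This is the squared norm of $p$ in the Bargmann--Fischer space \cite{Ba,NS}. Call {\it leading form} of a nonzero polynomial its homogeneous part of highest degree, and let $f_j$ be the leading form of $F_j$. We shall show that
\begin{equation}\label{e:chain}
E\Big[\prod_{j=1}^d F_j(X)^2\Big]\ \geq\ M(f_1\cdots f_d)\ \geq\ \prod_{j=1}^d M(f_j)\ =\ \prod_{j=1}^d E\big[F_j(X)^2\big].
\end{equation}

Each link in this chain has antecedents. For linear $F_j$, it is the route taken by Frenkel \cite{F}, who bounds a hafnian from below by a permanent and then applies Marcus's permanent inequality. The first inequality in \eqref{e:chain} amounts to keeping only the highest chaos of a product, as is done for two factors in \cite{UZ,RS}, and the final equality is the classical Segal--Bargmann isometry \cite{Ba}.

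The middle inequality is {\it Bombieri's inequality}, proved by Beauzamy, Bombieri, Enflo and Montgomery \cite{BBEM} and applied to polarization problems by Pinasco \cite{Pi}. Reznick \cite{Re} showed that equality holds for two factors exactly when they depend on disjoint sets of variables after a unitary substitution. His proof, like the short one of Zeilberger \cite{Ze}, rests on a combinatorial identity which expands $M(pq)$ as a sum over all the partial derivatives of $p$. In the language of multiple integrals, the same role is played by the expansion of the norm of a symmetrised tensor product in terms of contractions. The description of independent multiple integrals by orthogonal subspaces, which also appears in our last step, is due to Kallenberg \cite{Ka}.

None of these results is assumed below. What we add is the reduction \eqref{e:chain} for chaoses of arbitrary orders, and the observation that {\it its second inequality is a case of the same lemma as its first}, once the trivial relation $|pq|=|p\,\overline{q}|$ has been used. This makes the combinatorial identities unnecessary. We have not seen this derivation of Bombieri's inequality elsewhere.

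The Gaussian product conjecture, one of the motivations of \cite{MNPP}, has recently been proved by Ouimet and Greaves \cite{OG}. Their theorem concerns powers of linear forms, and does not contain Theorem \ref{t:main}.

\subsection{Arbitrary polynomials}

Since the middle terms of \eqref{e:chain} depend only on leading forms, the proof also shows that \eqref{e:main} survives any lower-order perturbation of its left-hand side.

\begin{cor}\label{c:lower}
Let $F_1,\ldots,F_d$ be as in Theorem \ref{t:main}, and let $R_1,\ldots,R_d$ be real polynomials with $\deg R_j<k_j$. Then
\[
E\Big[\prod_{j=1}^d \big(F_j(X)+R_j(X)\big)^2\Big]\geq\prod_{j=1}^d E\big[F_j(X)^2\big].
\]
\end{cor}

\subsection{Plan}

Section 2 recalls two orthogonality relations and derives our only lemma from them. Theorem \ref{t:main} and Corollary \ref{c:lower} are proved in Section 3.

\section{Further preliminaries}

Besides $\LL H_\alpha=-|\alpha|H_\alpha$, we use three textbook properties of Hermite polynomials (see e.g. \cite[Section 1.4]{NP}): $H_k'=kH_{k-1}$; $H_\alpha$ has leading form $x^\alpha$, so that the $H_\alpha$ are a basis of the space of polynomials; and
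\begin{equation}\label{e:real}
E[H_\alpha(X)H_\beta(X)]=\alpha!\,{\bf 1}_{\alpha=\beta}.
\end{equation}

Let $Y$ be an independent copy of $X$. The {\it standard complex Gaussian vector} $Z=(X+\ii Y)/\sqrt2$ has density $\pi^{-n}e^{-\|z\|^2}$ on $\C^n$. Its law is therefore invariant under unitary maps, and polar coordinates in each variable give
\begin{equation}\label{e:complex}
E\big[Z^\alpha\,\overline{Z^\beta}\,\big]=\alpha!\,{\bf 1}_{\alpha=\beta}.
\end{equation}

The next statement holds in any dimension; it will be used in dimensions $n$ and $2n$.

\begin{lma}\label{l:bessel}
Let $G$ be a nonzero polynomial with complex coefficients, of degree $k$ and with leading form $g$. Then
\[
E\big[|G(X)|^2\big]\geq E\big[|g(Z)|^2\big],
\]
with equality if and only if $\LL G=-kG$.
\end{lma}

\begin{proof}
Write $G=\sum_{|\alpha|\leq k}c_\alpha H_\alpha$, so that $g=\sum_{|\alpha|=k}c_\alpha x^\alpha$. By \eqref{e:real} and \eqref{e:complex},
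\[
E\big[|G(X)|^2\big]=\sum_{|\alpha|\leq k}\alpha!\,|c_\alpha|^2\ \geq\ \sum_{|\alpha|=k}\alpha!\,|c_\alpha|^2=E\big[|g(Z)|^2\big].
\]
Equality means that $c_\alpha=0$ whenever $|\alpha|<k$, that is, $\LL G=-kG$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:main}}

Both sides of \eqref{e:main} vanish if some $F_j$ is zero, so we assume that none is. As before, $f_j$ is the leading form of $F_j$ and $M(p)=E[|p(Z)|^2]$. The first two steps establish \eqref{e:chain}, and the third treats the equality case.

\medskip

\noindent\underline{\it Step 1}. The product $F_1\cdots F_d$ has leading form $f_1\cdots f_d$. Applying Lemma \ref{l:bessel} to this product, and its equality case to each $F_j$, we get
\begin{equation}\label{e:step1}
E\Big[\prod_{j=1}^d F_j(X)^2\Big]\geq M(f_1\cdots f_d),\qquad E\big[F_j(X)^2\big]=M(f_j)>0.
\end{equation}

\medskip

\noindent\underline{\it Step 2}. Let $p,q$ be nonzero real homogeneous polynomials in $n$ variables, and define a polynomial in $2n$ variables by
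\begin{equation}\label{e:G}
G(x,y)=p(u)\,q(v),\qquad\text{where}\quad u=\frac{x+\ii y}{\sqrt2},\quad v=\frac{x-\ii y}{\sqrt2}.
\end{equation}
It is nonzero and homogeneous, hence equal to its own leading form. We evaluate it at a real and at a complex standard Gaussian vector.
\begin{itemize}
\item[--] Since $q$ has real coefficients, $G(X,Y)=p(Z)\,\overline{q(Z)}$, which has the same modulus as $p(Z)q(Z)$.
\item[--] Let $Z'$ be an independent copy of $Z$. Since $(x,y)\mapsto(u,v)$ is a unitary map of $\C^{2n}$, the variable $G(Z,Z')$ has the same law as $p(Z)q(Z')$.
\end{itemize}
Lemma \ref{l:bessel} in dimension $2n$ therefore reads
\begin{equation}\label{e:step2}
M(pq)=E\big[|G(X,Y)|^2\big]\geq E\big[|G(Z,Z')|^2\big]=M(p)M(q).
\end{equation}
Removing one factor at a time, we obtain $M(f_1\cdots f_d)\geq\prod_j M(f_j)$. Together with \eqref{e:step1}, this proves \eqref{e:main}.

\medskip

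\noindent\underline{\it Step 3}. Independence clearly gives equality in \eqref{e:main}. Conversely, assume equality, fix $j\neq m$, and take $p=f_j$ and $q=f_m$. By \eqref{e:step1} and \eqref{e:step2},
\[
\prod_{r=1}^d M(f_r)\geq M(f_1\cdots f_d)\geq M(pq)\prod_{r\neq j,m}M(f_r),
\]
so \eqref{e:step2} is an equality for this pair. By Lemma \ref{l:bessel}, the polynomial \eqref{e:G} satisfies $\LL G=-kG$ on $\R^{2n}$, where $k=\deg G$. As $G$ is homogeneous, Euler's identity gives $\LL G=\Delta G-kG$. Hence $\Delta G=0$. By the chain rule, $\partial_{x_l}^2+\partial_{y_l}^2=2\,\partial_{u_l}\partial_{v_l}$, so this means that
\[
\sum_{l=1}^n\partial_l f_j(u)\,\partial_l f_m(v)=0.
\]
This polynomial identity in $(x,y)$ extends from $\R^{2n}$ to $\C^{2n}$, and thus holds for all $u,v\in\C^n$. In particular, the subspaces
\[
V_j={\rm span}\{\nabla f_j(u):u\in\R^n\}\subseteq\R^n,\qquad j=1,\ldots,d,
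\]
are pairwise orthogonal.

If $w\perp V_j$, the directional derivative $\partial_w f_j$ is zero. The linear map $x^\alpha\mapsto H_\alpha$ sends $f_j$ to $F_j$, and it commutes with derivatives because $H_k'=kH_{k-1}$. So $\partial_wF_j=0$ as well. It follows that $F_j(X)$ is a function of the orthogonal projection of $X$ onto $V_j$. The projections of $X$ onto pairwise orthogonal subspaces are jointly independent, and so are $F_1(X),\ldots,F_d(X)$. \qed

\begin{rmk}{\rm
Step 2 also applies to complex coefficients: in \eqref{e:G}, replace $q$ by the polynomial with conjugate coefficients. For powers of linear forms, this gives the complex inequality of Arias-de-Reyna \cite{Ar}. Moreover, for a unit vector $a\in\R^n$, the polynomial $H_k(\langle a,x\rangle)$ has leading form $\langle a,x\rangle^k$. Step 1 thus shows that the Hermite product inequality \cite[Theorem 1.2]{MNPP}, presented there as a real analogue of Arias-de-Reyna's result, is a consequence of it.
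}\end{rmk}

\subsection{Proof of Corollary \ref{c:lower}}

We may again assume that no $F_j$ is zero. The polynomial $\prod_j(F_j+R_j)$ then has leading form $f_1\cdots f_d$. By Lemma \ref{l:bessel}, its second moment is at least $M(f_1\cdots f_d)$, and the remaining part of \eqref{e:chain} applies unchanged. \qed

\begin{thebibliography}{99}

\bibitem{Ar} J. Arias-de-Reyna (1998). Gaussian variables, polynomials and permanents. {\it Linear Algebra Appl.} {\bf 285}, 107--114.

\bibitem{Ba} V. Bargmann (1961). On a Hilbert space of analytic functions and an associated integral transform. {\it Comm. Pure Appl. Math.} {\bf 14}, 187--214.

\bibitem{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery (1990). Products of polynomials in many variables. {\it J. Number Theory} {\bf 36}, 219--245.

\bibitem{F} P. E. Frenkel (2008). Pfaffians, hafnians and products of real linear functionals. {\it Math. Res. Lett.} {\bf 15}, 351--358. arXiv:0704.0028.

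\bibitem{Ka} O. Kallenberg (1991). On an independence criterion for multiple Wiener integrals. {\it Ann. Probab.} {\bf 19}, 483--485.

\bibitem{MNPP} D. Malicet, I. Nourdin, G. Peccati and G. Poly (2016). Squared chaotic random variables: new moment inequalities with applications. {\it J. Funct. Anal.} {\bf 270}, 649--670. arXiv:1503.02154.

\bibitem{NS} D. J. Newman and H. S. Shapiro (1966). Certain Hilbert spaces of entire functions. {\it Bull. Amer. Math. Soc.} {\bf 72}, 971--977.

\bibitem{NP} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{OG} F. Ouimet and D. Greaves (2026). A proof of the strong Gaussian product inequality conjecture. arXiv:2609.20234.

\bibitem{Pi} D. Pinasco (2012). Lower bounds for norms of products of polynomials via Bombieri inequality. {\it Trans. Amer. Math. Soc.} {\bf 364}, 3993--4010.

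\bibitem{Re} B. Reznick (1993). An inequality for products of polynomials. {\it Proc. Amer. Math. Soc.} {\bf 117}, 1063--1073.

\bibitem{RS} J. Rosi\'nski and G. Samorodnitsky (1999). Product formula, tails and independence of multiple stable integrals. In {\it Advances in Stochastic Inequalities}, Contemp. Math. {\bf 234}, 169--194.

\bibitem{UZ} A. S. \"Ust\"unel and M. Zakai (1989). On independence and conditioning on Wiener space. {\it Ann. Probab.} {\bf 17}, 1441--1453.

\bibitem{Ze} D. Zeilberger (1994). Chu's 1303 identity implies Bombieri's 1990 norm-inequality (via an identity of Beauzamy and D\'egot). {\it Amer. Math. Monthly} {\bf 101}, 894--896. arXiv:math/9307202.

\end{thebibliography}

\end{document}
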